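\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\title{Every Stationary Constellation Is Optimal for Amplitude-Constrained Channels with Gaussian or Totally Positive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding the best $m$-point constellation for the amplitude-constrained Gaussian channel requires maximizing mutual information over the locations and probabilities of the points. This problem is not concave. We prove that it nevertheless has no spurious solutions. Let $K(A)$ be the support size of the capacity-achieving input distribution (CAID) at amplitude $A$. For $2\le m\le K(A)$, exactly one input with $m$ atoms satisfies the first-order optimality conditions, and for $m>K(A)$ none does. This input is a nondegenerate maximum and is the global optimum among inputs with at most $m$ atoms. Hence the optimal constellation is unique and symmetric for every $m\ge2$ and every $A$, and local ascent with one point added at a time reaches the CAID through the optimal constellation of each size. Except for the symmetry, these results hold for a class of totally positive noise densities that need not be even. The class covers logistic noise and noncoherent Rayleigh fading. For the whole class we also prove that $K(A)$ is nondecreasing and grows by one at each transition, which Sharma and Shamai conjectured, and Fan et al.\ recently proved, for Gaussian noise.
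\end{abstract}

\section{Introduction}

We study the additive noise channel
\begin{equation}
Y=X+Z,\qquad |X|\le A,
\end{equation}
where $Z$ is independent of $X$ and has density $\phi$. The main example is the additive white Gaussian noise (AWGN) channel, in which $Z$ is standard normal. Let $I(P)$ be the mutual information $I(X;Y)$ when $X\sim P$. The capacity is
\begin{equation}
C(A)=\max_{P:\,P([-A,A])=1} I(P). \label{eq:C}
\end{equation}
For the noise densities treated here, the capacity-achieving input distribution (CAID) is unique and has a finite number $K(A)$ of atoms.

Let $\cP_m(A)$ be the set of distributions on $[-A,A]$ with at most $m$ atoms, and let
\begin{equation}
C_m(A)=\max_{P\in\cP_m(A)}I(P). \label{eq:Cm}
\end{equation}
This is the design problem for a transmitter with $m$ signal points. It is also the inner step of the usual methods for computing the CAID. Unlike \eqref{eq:C}, it is not a concave problem: for Gaussian noise and small $A$, $I(P)$ is approximately ${\rm Var}(X)/2$, which is convex in the locations. Moreover, when $m<K(A)$, every candidate violates the KKT conditions of \eqref{eq:C}, so these conditions cannot certify a solution of \eqref{eq:Cm}.

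Call an input \emph{stationary} if no feasible change of its masses and locations increases $I$ to first order. We determine how many stationary inputs there are, for every support size and every amplitude, and how they evolve with $A$. Specifically, we prove the following:
\begin{enumerate}
\item There is exactly one stationary input with $m$ atoms if $2\le m\le K(A)$, and there is none if $m>K(A)$.
\item This input is the unique solution of \eqref{eq:Cm} and its only local maximizer. It is symmetric whenever the noise is.
\item There are thresholds $0=A_2<A_3<\cdots$ such that the stationary input with $m$ atoms exists exactly for $A>A_m$ and achieves capacity exactly for $A_m<A\le A_{m+1}$. In particular, $K(A)$ is nondecreasing and increases by one at each transition.
\end{enumerate}
To our knowledge, Claims~1 and~2 are new even for the AWGN channel. For that channel, the statement about $K(A)$ in Claim~3 is a recent theorem of Fan, Zou, Gao, and Wang \cite{Fan}. We prove all three claims for the noise densities of Definition~\ref{def:noise}, which need be neither Gaussian nor symmetric.

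\subsection{Past Work}

Smith \cite{SmithThesis,Smith} proved that the CAID of the AWGN channel is unique, symmetric, and finitely supported. Discreteness for more general noise was shown by Tchamkerten \cite{Tcham}. Dytso, Yagli, Poor, and Shamai \cite{DYPS} bounded $K(A)$ by means of Karlin's oscillation theorem, and suggested that the method should extend to other totally positive channels. For Gaussian noise, a lower bound of order $A^{4/3}$ was proved in \cite{Firdaus}, and the exact asymptotics of $K(A)$ in \cite{Fan,Li}.

Sharma and Shamai \cite{Sharma} studied the first transitions of the support and conjectured that $K(A)$ is nondecreasing with unit jumps. The starting point of the present work is the paper of Barletta and Dytso \cite{BD}. They counted the zeros of the KKT function with multiplicity and showed that all local changes of the support size occur at the origin. They left the direction of these changes open and asked whether the approach extends to other channels. Liu, Xu, and Xu \cite{Liu} certified the first three transitions. Fan et al.\ \cite{Fan} then proved the Sharma--Shamai conjecture and extended it to Sibson mutual information \cite{FanSibson}. Transitions for the Poisson channel, which is not additive, are studied in \cite{Poisson}.

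Problem \eqref{eq:Cm} is usually solved numerically. Smith's procedure optimizes over a fixed number of points, tests the KKT conditions, and adds a point if the test fails; see also \cite{Ozel}. The dynamic-assignment Blahut--Arimoto algorithm \cite{Farsad,Xiao} follows the same pattern. Bounds on the number of points needed to approach capacity are given in \cite{BDeps} and, under an average-power constraint, in \cite{WuVerdu}. We know of no earlier guarantee that a local search solves \eqref{eq:Cm}. The closest analogue is in source coding, where a log-concave density has a unique locally optimal scalar quantizer \cite{Trushkin,Kieffer}.

Several of our tools have earlier sources. The multiplicity count for the KKT function comes from \cite{DYPS,BD}. For symmetric inputs and Gaussian noise, \cite[Sec.~2]{Fan} contains the factorization \eqref{eq:factor}, the identities \eqref{eq:identities}, and the second variation \eqref{eq:Q}. It also contains a homotopy proof of the direction of the transitions, in which a multiple of the derivative of the KKT function is added so as to cancel one coefficient. We use this cancellation twice, and Proposition~\ref{prop:cross} adapts the homotopy to the asymmetric case.

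The new difficulty lies away from the CAID. At the CAID, every interior atom is a local maximum of the KKT function, so the second variation is a sum of terms of one sign. At other stationary inputs, a whole block of atoms may sit at local \emph{minima}, and each of them contributes a term of the wrong sign. Our main step shows that these terms never prevail.

\subsection{Outline and Contributions}

\begin{enumerate}
\item Section~\ref{sec:prelim} introduces the noise model, the KKT function, and the zero-counting tools.
\item Section~\ref{sec:stat} studies stationary inputs at a fixed amplitude.
\begin{itemize}
\item Sections~\ref{sec:zeros} and~\ref{sec:pos} describe the zeros of their KKT functions and prove a positivity lemma.
\item Section~\ref{sec:hess} shows that every stationary input is a nondegenerate local maximum (Theorem~\ref{thm:hess}).
\end{itemize}
\item Section~\ref{sec:trans} follows the stationary inputs as $A$ varies.
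\begin{itemize}
\item Sections~\ref{sec:cont} and~\ref{sec:cross} show where a curve of stationary inputs can end and in which direction each transition occurs.
\item Section~\ref{sec:main} proves the main result (Theorem~\ref{thm:main}) and derives its consequences.
\end{itemize}
\end{enumerate}

\subsection{Notation}

Logarithms are natural, $h$ denotes differential entropy, $\delta_x$ is the unit mass at $x$, and $\Rightarrow$ denotes weak convergence. For a real analytic function $w$, $N(w)$ is the number of its real zeros counted with multiplicity. Numbers $c_1,\dots,c_n$ \emph{alternate weakly} if the numbers $(-1)^jc_j$ are all nonnegative or all nonpositive. Inequalities between vectors are entrywise. Atoms are ordered as $x_1<\dots<x_m$, and an index $i$ is \emph{interior} if $1<i<m$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noise Model}

\begin{defi}\label{def:noise}
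A positive probability density $\phi$ on $\bbR$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(N1)] For some $\eta>0$, $\phi$ extends holomorphically to a neighborhood of the strip $|{\rm Im}\,z|\le\eta$, and $\int\Phi_\ell W_\ell\,\rmd y<\infty$ for every $\ell>0$, where
\[
\Phi_\ell(y)=\sup_{|{\rm Re}\,z|\le\ell,\ |{\rm Im}\,z|\le\eta}|\phi(y-z)|,\qquad
W_\ell(y)=1+\sup_{|x|\le\ell}\big(|\log\phi|+|(\log\phi)'|\big)(y-x).
\]
\item[(N2)] For distinct real $x_1,\dots,x_r$ and positive integers $n_1,\dots,n_r$ with sum $n$, every nontrivial linear combination of the functions $y\mapsto\phi^{(k)}(y-x_i)$, $0\le k<n_i$, has at most $n-1$ real zeros counted with multiplicity.
\end{enumerate}
\end{defi}

Condition (N1) serves only to justify differentiation and passage to the limit under integrals. Condition (N2) holds whenever the kernel $\phi(y-x)$ is extended totally positive in the sense of Karlin \cite{Karlin}.

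\begin{lem}\label{lem:examples}
The Gaussian density is admissible. So are, for all $\alpha,\beta>0$, the log-gamma density and the generalized logistic density, given respectively by
\[
\frac{\exp(\alpha y-\rme^y)}{\Gamma(\alpha)}\qquad\text{and}\qquad
\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)}\,\frac{\rme^{\alpha y}}{(1+\rme^y)^{\alpha+\beta}}.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:examples}.
\end{proof}

These families include the Gumbel, logistic, and hyperbolic secant densities. From now on, $\phi$ is an arbitrary admissible density.

\subsection{KKT Conditions}

For a compactly supported input $P$, let $f_P(y)=\int\phi(y-x)\,P(\rmd x)$, so that $I(P)=h(f_P)-h(\phi)$. The \emph{KKT function} of $P$ is
\begin{equation}
G_P(x)=-\int\phi(y-x)\log f_P(y)\,\rmd y-h(f_P). \label{eq:G}
\end{equation}
It equals the relative entropy between $\phi(\cdot-x)$ and $f_P$, minus $I(P)$. In particular, $\int G_P\,\rmd P=0$. We drop the subscript $P$ when the input is clear.

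\begin{lem}\label{lem:KKT}
The following properties hold.
\begin{enumerate}
\item $G_P$ is holomorphic in the strip $|{\rm Im}\,z|<\eta$. If $P_n\Rightarrow P$ on a common compact interval, then $I(P_n)\to I(P)$ and $G_{P_n}\to G_P$ locally uniformly in the strip. For inputs with $m$ atoms, $G_P(z)$ and its $z$-derivatives are jointly $C^1$ in $z$, the masses, and the locations.
\item We have
\begin{equation}
G_P'(x)=-\int\phi(y-x)\frac{f_P'(y)}{f_P(y)}\,\rmd y. \label{eq:Gprime}
\end{equation}
If $P\ne\delta_x$, then $G_P'(x)>0$ when $P$ is supported in $(-\infty,x]$, and $G_P'(x)<0$ when $P$ is supported in $[x,\infty)$.
\item If $G_P(x)>0$, then $I((1-\epsilon)P+\epsilon\delta_x)>I(P)$ for all small $\epsilon>0$. An input $P$ on $[-A,A]$ achieves capacity if and only if $G_P\le0$ on $[-A,A]$.
\item The CAID exists, is unique, and satisfies $2\le K(A)<\infty$. Moreover, $C(A)\to\infty$ as $A\to\infty$.
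\end{enumerate}
\end{lem}
\begin{proof}
The arguments are standard and are given in Appendix~\ref{app:KKT}.
\end{proof}

\subsection{Zero-Counting Techniques}

We need one upper bound and one lower bound on the number of zeros. The upper bound is a form of Karlin's oscillation theorem \cite[Ch.~1]{Karlin}.

\begin{lem}\label{lem:osc}
Let $g$ be continuous, with $|g|\le cW_\ell$ for some $c$ and $\ell$, and with at most $n$ distinct real zeros. Then $u(x)=\int\phi(y-x)g(y)\,\rmd y$ satisfies $N(u)\le n$.
\end{lem}
\begin{proof}
Let $y_1,\dots,y_k$, with $k\le n$, be the points at which $g$ changes sign. If $u$ had $k+1$ zeros counted with multiplicity, then $g$ would be orthogonal to a $(k+1)$-dimensional space of the form in (N2). That space contains a nontrivial $\psi$ vanishing at $y_1,\dots,y_k$. By (N2), these zeros are simple and $\psi$ has no others. Hence $\psi g$ has constant sign and $\int\psi g\ne0$, a contradiction.
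\end{proof}

\begin{lem}\label{lem:alt}
Let $w\not\equiv0$ be real analytic on $\bbR$, and let $s_1<\dots<s_n$. If $w(s_1),\dots,w(s_n)$ alternate weakly, then $w$ has at least $n-1$ zeros in $[s_1,s_n]$, counted with multiplicity.
\end{lem}
\begin{proof}
Otherwise, on $[s_1,s_n]$, $w$ is a positive function times a nonzero polynomial $q$ of degree at most $n-2$. The divided difference $\sum_jq(s_j)/\prod_{k\ne j}(s_j-s_k)$ is zero, and its terms have a common sign. Thus $q$ vanishes at $n$ points, which is impossible.
\end{proof}

We also use Hurwitz's theorem in the following form. Suppose that holomorphic functions $w_n$ converge locally uniformly to $w\not\equiv0$, and that $k$ zeros of $w_n$, listed with multiplicity, converge to points of the domain. Then the $k$ limits are zeros of $w$ with at least the listed multiplicities.

\section{Properties of Stationary Inputs}\label{sec:stat}

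\subsection{Zeros of the KKT Function}\label{sec:zeros}

Let $P=\sum_{i=1}^mp_i\delta_{x_i}$ with all $p_i>0$. For $a,b\in\bbR^m$, define
\begin{align}
f_{a,b}(y)&=\sum_{i=1}^m\big(a_i\phi(y-x_i)-b_i\phi'(y-x_i)\big),\\
u_{a,b}(x)&=\int\phi(y-x)\frac{f_{a,b}(y)}{f_P(y)}\,\rmd y,\qquad
\cE(a,b)=\int\frac{f_{a,b}(y)^2}{f_P(y)}\,\rmd y.
\end{align}
If the masses change at rates $a_i$ and the atoms move with velocities $v_i$, then the derivative of $f_P$ is $f_{a,b}$ with $b_i=p_iv_i$.

\begin{lem}\label{lem:resp}
The quadratic form $\cE$ is positive definite. With $u=u_{a,b}$, the partial derivatives of $\cE/2$ in $a_i$ and $b_i$ are $u(x_i)$ and $u'(x_i)$, so that
\begin{equation}
\cE(a,b)=\sum_i\big(a_iu(x_i)+b_iu'(x_i)\big). \label{eq:energy}
\end{equation}
Moreover,
\begin{equation}
u_{p,0}=1,\qquad u_{0,p}=G', \label{eq:identities}
\end{equation}
and for $(a,b)\ne0$,
\begin{equation}
N(u_{a,b})\le m-1+|\{i:b_i\ne0\}|. \label{eq:budget}
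\end{equation}
Consequently, $N(G)\le2m$.
\end{lem}
\begin{proof}
By (N2), for $(a,b)\neq0$ the number of zeros of $f_{a,b}$ is at most the right side of \eqref{eq:budget}. This gives positive definiteness and, by Lemma~\ref{lem:osc}, the bound \eqref{eq:budget}. The formulas for the partial derivatives follow from the definitions. Since $f_{p,0}=f_P$ and $f_{0,p}=-f_P'$, \eqref{eq:identities} follows from \eqref{eq:Gprime}. Hence $N(G')\le2m-1$, and Rolle's theorem gives $N(G)\le2m$.
\end{proof}

For $\sum_ia_i=0$, the derivative of $I$ along $(p+\epsilon a,\,x+\epsilon v)$ at $\epsilon=0$ is
\begin{equation}
\sum_ia_iG(x_i)+\sum_ip_iv_iG'(x_i). \label{eq:first}
\end{equation}
By Lemma~\ref{lem:KKT}, $I$ is therefore $C^2$ in the masses and locations. We have $\sum_ip_iG(x_i)=0$ and, for $m\ge2$, $G'(x_1)<0<G'(x_m)$. Thus \eqref{eq:first} is nonpositive in every feasible direction exactly when the following conditions hold.

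\begin{defi}
An input with exactly $m\ge2$ atoms is \emph{$m$-stationary at amplitude $A$} if
\begin{equation}
x_1=-A,\qquad x_m=A,\qquad G(x_i)=0\ \ (1\le i\le m),\qquad G'(x_i)=0\ \ (1<i<m). \label{eq:stat}
\end{equation}
\end{defi}

In particular, the CAID is $K(A)$-stationary. For any $m$-stationary input we can write
\begin{equation}
G=\Omega R,\qquad \Omega(x)=(x^2-A^2)\prod_{1<i<m}(x-x_i)^2, \label{eq:factor}
\end{equation}
with $R$ analytic. Let $\kappa(P)=\min_{|x|\le A}R(x)$.

\begin{lem}\label{lem:shape}
An $m$-stationary input $P$ is the CAID if and only if $\kappa(P)\ge0$. Moreover:
\begin{enumerate}
\item If $\kappa(P)=0$, then $R$ has a single real zero $t$. It is a double zero and lies in $(-A,A)$. In this case we call $P$ \emph{critical}.
\item If $\kappa(P)<0$, then $\{R<0\}$ is an open subinterval of $(-A,A)$.
\item The interior indices with $G''(x_i)>0$ are consecutive.
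\end{enumerate}
\end{lem}
\begin{proof}
The first assertion follows from claim~3 of Lemma~\ref{lem:KKT}, because $\Omega\le0$ on $[-A,A]$. By claim~2 of that lemma, $R(x)>0$ for $|x|\ge A$. Since $N(G)\le2m$ and $\Omega$ has $2m-2$ zeros, $N(R)\le2$. This proves claims~1 and~2. At an interior atom, $G''(x_i)=\Omega''(x_i)R(x_i)$ and $\Omega''(x_i)<0$, which gives claim~3.
\end{proof}

\subsection{A Positivity Lemma}\label{sec:pos}

The next lemma shows that pushing a block of consecutive atoms to the right moves every atom of the block to the right. This holds whichever of the other atoms are held in place.

\begin{lem}\label{lem:pos}
Let $B=\{r,r+1,\dots,s\}\subseteq D\subseteq\{1,\dots,m\}$ and $F\in\bbR^B$. Let $(a,b)$ minimize $\cE(a,b)-2\sum_{i\in B}F_ib_i$ subject to $b_i=0$ for $i\notin D$. Equivalently, let $(a,b)$ be the unique pair with this constraint for which $u=u_{a,b}$ satisfies
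\[
u(x_i)=0\ \ (1\le i\le m),\qquad u'(x_i)=0\ \ (i\in D\setminus B),\qquad u'(x_i)=F_i\ \ (i\in B).
\]
If $F\ge0$ and $F\ne0$, then $b_i>0$ for all $i\in B$, and outside $[x_r,x_s]$ the function $u$ vanishes only at atoms.
\end{lem}
\begin{proof}
Consider the analytic function
\[
w(x)=\frac{u(x)}{\prod_{j=1}^m(x-x_j)\prod_{j\in D\setminus B}(x-x_j)}.
\]
The second product has constant sign on $[x_r,x_s]$, and the derivative of the first product alternates in sign along the atoms. Hence $w(x_r),\dots,w(x_s)$ alternate weakly. By Lemma~\ref{lem:alt}, $w$ has at least $|B|-1$ zeros in $[x_r,x_s]$. Together with the zeros of the denominator, these give $m+|D|-1$ zeros of $u$.

By \eqref{eq:budget}, $u$ has no other zeros and $b_i\ne0$ for all $i\in D$. The set $\{F\ge0,\ F\ne0\}$ is connected and $b$ is linear in $F$, so each $b_i$, $i\in B$, has one sign on this set. When $F$ is the $i$th coordinate vector, \eqref{eq:energy} gives $b_i=\cE(a,b)>0$.
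\end{proof}

\subsection{Nondegeneracy}\label{sec:hess}

We can now prove the main result of this section.

\begin{thm}\label{thm:hess}
At every $m$-stationary input, the Hessian of $I$ with respect to the masses (constrained to sum to one) and the interior locations is negative definite.
\end{thm}

\begin{proof}
Let $v_1=v_m=0$, $b_i=p_iv_i$, and $\sum_ia_i=0$. Along $(p+\epsilon a,\,x+\epsilon v)$, the second derivative of $I$ at $\epsilon=0$ is
\[
-\cE(a,b)+2\sum_ia_iv_iG'(x_i)+\sum_ip_iv_i^2G''(x_i).
\]
The middle sum vanishes by \eqref{eq:stat}. It therefore suffices to show that
\begin{equation}
\cQ(a,b)=\cE(a,b)-\sum_{1<i<m}\lambda_ib_i^2,\qquad \lambda_i=\frac{G''(x_i)}{p_i}, \label{eq:Q}
\end{equation}
is positive definite on the space $V=\{(a,b):b_1=b_m=0\}$. We no longer require $\sum_ia_i=0$.

Let $B$ be the set of interior indices with $\lambda_i>0$, and let $O$ be the set of the other interior indices. If $B$ is empty, there is nothing to prove. Otherwise $B=\{r,\dots,s\}$ by Lemma~\ref{lem:shape}. The form
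\[
\cQ_0(a,b)=\cE(a,b)+\sum_{i\in O}|\lambda_i|b_i^2
\]
is positive definite on $V$, and $\cQ=\cQ_0-\sum_{i\in B}\lambda_ib_i^2$.

\emph{Step 1: Positivity for $\cQ_0$.} Let $M$ be a positive definite matrix, $e$ a coordinate vector, and $\lambda\ge0$. The Sherman--Morrison formula gives
\[
(M+\lambda ee^{\mathsf T})^{-1}=\theta M^{-1}+(1-\theta)\Big(M^{-1}-\frac{M^{-1}ee^{\mathsf T}M^{-1}}{e^{\mathsf T}M^{-1}e}\Big),\qquad
\theta=\frac{1}{1+\lambda e^{\mathsf T}M^{-1}e}.
\]
The matrix in parentheses is the inverse of $M$ restricted to $e^\perp$, padded with zeros. So a minimizer with a quadratic penalty on one coordinate is a convex combination of two minimizers: one with that coordinate free and unpenalized, and one with it fixed at zero.

Apply this to each $b_i$, $i\in O$, in turn. For $F\in\bbR^B$, the minimizer $(a,b)$ of $\cQ_0-2\sum_{i\in B}F_ib_i$ over $V$ is then a convex combination of the minimizers in Lemma~\ref{lem:pos}, with the same $B$ and $F$ and with $B\subseteq D\subseteq B\cup O$. This has two consequences. First, the matrix $T$ of the map $F\mapsto(b_i)_{i\in B}$ has positive entries. Second, if $F>0$, then $u=u_{a,b}$ satisfies
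\begin{equation}
u<0\ \text{ on }(x_{r-1},x_r),\qquad u>0\ \text{ on }(x_s,x_{s+1}). \label{eq:gaps}
\end{equation}
Indeed, each function in the convex combination vanishes with positive slope at $x_r$ and $x_s$ and has no zero in these two gaps.

\emph{Step 2: The most unstable direction.} The matrix $T$ is the $B\times B$ block of the inverse of the matrix of $\cQ_0$. Hence the minimum of $\cQ_0$ given $(b_i)_{i\in B}=z$ is $z^{\mathsf T}T^{-1}z$. Let $\Lambda={\rm diag}(\lambda_i)_{i\in B}$. Then $\cQ$ is positive definite if and only if the largest eigenvalue $\rho$ of $T\Lambda$ is less than one.

Suppose that $\rho\ge1$. By the Perron--Frobenius theorem, $T\Lambda z=\rho z$ for some $z>0$. Take $F=\Lambda z/\rho>0$ in Step~1, so that $(b_i)_{i\in B}=z$, and put $v_i=b_i/p_i$. The first-order conditions of the minimization are
\begin{equation}
u(x_i)=0\ \ (1\le i\le m),\qquad
u'(x_i)=v_iG''(x_i)\ \ (i\in O),\qquad
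u'(x_i)=\frac{v_i}{\rho}\,G''(x_i)\ \ (i\in B). \label{eq:eig}
\end{equation}

\emph{Step 3: Comparison with a translation.} Let $c=\max_iv_i>0$. By \eqref{eq:identities},
\[
w=cG'-u=u_{-a,\,cp-b}.
\]
The vector $cp-b$ has a positive first entry and at least one zero entry. By \eqref{eq:budget},
\begin{equation}
N(w)\le2m-2. \label{eq:upper}
\end{equation}
On the other hand, $w$ vanishes at the interior atoms, and \eqref{eq:eig} together with $\rho\ge1$ gives
\[
w(x_1)<0<w(x_m),\qquad w'(x_i)\le0\ \ (i\in O),\qquad w'(x_i)\ge0\ \ (i\in B).
\]
Since $G$ vanishes at every atom, Rolle's theorem provides zeros $t_-\in(x_{r-1},x_r)$ and $t_+\in(x_s,x_{s+1})$ of $G'$. By \eqref{eq:gaps}, $w(t_-)>0>w(t_+)$.

Let $\Pi(x)=\prod_{1<i<m}(x-x_i)$. Where it does not vanish, the analytic function $w/\Pi$ has the following signs:
\begin{center}
\begin{tabular}{c|cccc}
point & $x_i,\ i\notin B$ & $x_i,\ i\in B$ & $t_-$ & $t_+$\\ \hline
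sign & $(-1)^{m-i}$ & $(-1)^{m-i-1}$ & $(-1)^{m-r}$ & $(-1)^{m-s}$
\end{tabular}
\end{center}
Its values therefore alternate weakly at the $m+2$ points
\[
x_1,\dots,x_{r-1},\ t_-,\ x_r,\dots,x_s,\ t_+,\ x_{s+1},\dots,x_m.
\]
By Lemma~\ref{lem:alt}, $N(w)\ge(m-2)+(m+1)=2m-1$, which contradicts \eqref{eq:upper}. Hence $\rho<1$.
\end{proof}

\section{Transitions of the Stationary Inputs}\label{sec:trans}

\subsection{Continuation and Loss of an Atom}\label{sec:cont}

By Theorem~\ref{thm:hess} and the implicit function theorem, the $m$-stationary inputs near any given one form a unique $C^1$ curve $A\mapsto P_A$. Each such curve extends to a maximal open interval of amplitudes, and two maximal curves that meet are equal. The next result shows how a curve can end.

\begin{prop}\label{prop:limit}
Let $m\ge3$, and let $P_n$ be $m$-stationary at amplitude $A^{(n)}$. Suppose that $A^{(n)}\to A>0$ and $P_n\Rightarrow P$. Then one of the following holds.
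\begin{enumerate}
\item $P$ is $m$-stationary at amplitude $A$.
\item $P$ is $(m-1)$-stationary and critical at amplitude $A$, and $P_n$ is the CAID at amplitude $A^{(n)}$ for all large $n$. The interior atoms of $P_n$ converge to the interior atoms of $P$ together with the point $t$ of Lemma~\ref{lem:shape}.
\end{enumerate}
\end{prop}
\begin{proof}
Let $k\le m$ be the number of atoms of $P$. If $k=m$, then the masses and locations converge, and \eqref{eq:stat} passes to the limit.

Suppose that $k<m$. Each $G_{P_n}$ has $2m-2$ zeros prescribed by \eqref{eq:stat}. By Hurwitz's theorem and Lemma~\ref{lem:resp},
\[
2m-2\le N(G_P)\le2k.
\]
Thus $k=m-1$ and $N(G_P)=2m-2$, and the prescribed zeros converge to the zeros of $G_P$. For large $n$, $G_{P_n}$ has no further zero in $[-A^{(n)},A^{(n)}]$, since otherwise Hurwitz's theorem would give $N(G_P)\ge2m-1$. Hence $\kappa(P_n)>0$, and $P_n$ is the CAID.

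In the limit, $G_P\le0$ on $[-A,A]$, so $P$ is the CAID and is $(m-1)$-stationary. In the factorization \eqref{eq:factor} for $P$, the polynomial accounts for only $2m-4$ zeros. Therefore $P$ is critical. Comparing the two lists of zeros gives the last assertion.
\end{proof}

\begin{lem}\label{lem:small}
For every $A>0$, there is exactly one $2$-stationary input. For all sufficiently small $A$, it is the CAID, and there is no $m$-stationary input with $m\ge3$.
\end{lem}
\begin{proof}
The function $p\mapsto I(p\delta_{-A}+(1-p)\delta_A)$ is strictly concave on $[0,1]$ and vanishes at both ends. This proves the first claim. For the input $\delta_0$, \eqref{eq:energy} and \eqref{eq:identities} give $G''(0)=\cE(0,1)>0$. By claim~1 of Lemma~\ref{lem:KKT}, if $A$ is small, then $G_P$ is strictly convex on $[-A,A]$ for every $P$ supported there. So $G_P$ has at most two zeros in $[-A,A]$, and it is negative between them.
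\end{proof}

\subsection{Direction of the Transitions}\label{sec:cross}

We next show that, along a curve of stationary inputs, the KKT inequality can be lost as $A$ increases but never regained.

\begin{prop}\label{prop:cross}
Let $A\mapsto P_A$ be a curve of $m$-stationary inputs. Then $\kappa(P_A)$ is continuous in $A$. If it vanishes at $A_0$, then it is positive for $A$ slightly below $A_0$ and negative for $A$ slightly above $A_0$.
\end{prop}

\begin{proof}
Write $G_A=\Omega_AR_A$ as in \eqref{eq:factor}, and let a dot denote the derivative in $A$. Apply Cauchy's integral formula to $G_A/\Omega_A$ on a fixed contour in the strip that surrounds the input interval. This shows that $R_A(x)$ and $\dot R_A(x)$ are jointly continuous in $(A,x)$, so $\kappa(P_A)$ is continuous.

At $A_0$, the function $R$ is nonnegative and vanishes only at $t$. It therefore suffices to prove that $\dot R(t)<0$. Below, all quantities are evaluated at $A=A_0$.

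\emph{Step 1: The linearized equations.} Put $v_i=\dot x_i$ and $b_i=p_iv_i$. By \eqref{eq:G} and $u_{p,0}=1$, we have $\dot G=-u$, where $u=u_{a,b}$ and $a=\dot p+\dot I\,p$. Differentiating \eqref{eq:stat} shows that, with $\xi=G'$,
\begin{equation}
v_1=-1,\qquad v_m=1,\qquad u(x_i)=v_i\xi(x_i)\ \ (1\le i\le m),\qquad u'(x_i)=v_i\xi'(x_i)\ \ (1<i<m). \label{eq:lin}
\end{equation}
Define $\cL(w)=\lim_{x\to t}w(x)/\Omega(x)$. If $t$ is an atom, this is defined for functions with $w(t)=w'(t)=0$ and equals $w''(t)/\Omega''(t)$. Since $R$ has a double zero at $t$, and $\dot\Omega/\Omega$ has at most a simple pole there, $\dot R(t)=-\cL(u)$. We must show that $\cL(u)>0$.

\emph{Step 2: Descending functions.} Let $\omega(x)=(x-t)^2$ if $t$ is an atom, and $\omega(x)=1$ otherwise. Let $\cZ$ be the set $\{x_2,\dots,x_{m-1}\}\cup\{t\}$. Call $w$ \emph{descending} if $\tilde w=w/\omega$ is analytic and
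\[
\tilde w(-A)\le0\le\tilde w(A),\qquad \tilde w(z)=0\ \text{ and }\ \tilde w'(z)\le0\quad\text{for all }z\in\cZ.
\]
Descending functions form a convex cone. This cone contains $G'$, because $G\le0$ on $[-A,A]$ and $G$ has a zero of order two or four at $t$, according as $t$ is not or is an atom.

If $w\not\equiv0$ is descending, then $\tilde w(x)/\prod_{z\in\cZ}(x-z)$ alternates weakly along the ordered points of $\{-A\}\cup\cZ\cup\{A\}$. Hence $N(\tilde w)\ge2|\cZ|+1$. If $t$ is not an atom, then $|\cZ|=m-1$. If it is an atom, then $|\cZ|=m-2$ and $\omega$ supplies two more zeros. In both cases,
\begin{equation}
N(w)\ge2m-1. \label{eq:desc}
\end{equation}

\emph{Step 3: A homotopy.} Apply Lemma~\ref{lem:pos} with $B=D=\{1,\dots,m\}$. Let $u^-$ and $u^+$ be the functions obtained when $F$ is the first and the last coordinate vector, respectively. Every nontrivial combination of $u^-$ and $u^+$ has the form $\Omega q$ with $q$ analytic, and $N(q)\le1$ by \eqref{eq:budget}. For $u^-$ we have $q(-A)<0=q(A)$, and for $u^+$ we have $q(-A)=0<q(A)$. It follows that
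\begin{equation}
\cL(u^-)<0<\cL(u^+). \label{eq:Lsigns}
\end{equation}
Let $\xi_0$ be a combination of $u^-$ and $u^+$ with positive coefficients and $\cL(\xi_0)=0$. Its factor $q$ changes from negative to positive at $t$, so $\xi_0$ is descending. By Lemma~\ref{lem:pos}, $\xi_0=u_{a^0,b^0}$ with $b^0>0$.

For $0\le\tau\le1$, the function
\[
\xi_\tau=(1-\tau)\xi_0+\tau G'=u_{a^\tau,b^\tau}
\]
is descending, and $b^\tau=(1-\tau)b^0+\tau p>0$. Consider \eqref{eq:lin} with $\xi=\xi_\tau$, $u=u_{a,b}$, and $b_i=b_i^\tau v_i$. This is a square linear system in $a$ and $v_2,\dots,v_{m-1}$. For a solution of the homogeneous system, in which $v_1=v_m=0$, \eqref{eq:energy} gives
\[
\cE(a,b)=\sum_{1<i<m}b_i^\tau v_i^2\,\xi_\tau'(x_i)\le0,
\]
so that solution is zero. The system therefore has a unique solution $u_\tau$, which is continuous in $\tau$. At $\tau=1$, it is the function $u$ of Step~1. If $t$ is an atom, then $\xi_\tau(t)=\xi_\tau'(t)=0$, and hence $u_\tau(t)=u_\tau'(t)=0$. So $\cL(u_\tau)$ is always defined and is continuous in $\tau$.

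\emph{Step 4: $\cL(u_\tau)$ never vanishes.} Suppose that $\cL(u_\tau)=0$. Let $c_+=\max_iv_i$ and $c_-=\min_iv_i$, and put
\[
w_+=c_+\xi_\tau-u_\tau,\qquad w_-=u_\tau-c_-\xi_\tau.
\]
By \eqref{eq:lin}, both functions satisfy every condition in the definition of a descending function, except possibly $\tilde w'(t)\le0$. Their sum $(c_+-c_-)\xi_\tau$ satisfies this last condition, so at least one of them does and is descending. However, the $b$-coefficients of $w_\pm$ are $\pm b_i^\tau(c_\pm-v_i)$. These are not all zero, since $v_1\ne v_m$, and at least one of them is zero. By \eqref{eq:budget}, $N(w_\pm)\le2m-2$, which contradicts \eqref{eq:desc}.

\emph{Step 5: The sign at $\tau=0$.} Since $\xi_0$ is divisible by $\Omega$, \eqref{eq:lin} gives $u_0=F_1u^-+F_mu^+$ with $F_1=u_0'(x_1)$ and $F_m=u_0'(x_m)$. Its coefficients satisfy $b_1<0<b_m$. By Lemma~\ref{lem:pos}, applied to $\pm u_0$, the numbers $F_1$ and $F_m$ must have strictly opposite signs. As $\cE(a,b)=b_1F_1+b_mF_m>0$, we get $F_1<0<F_m$. By \eqref{eq:Lsigns}, $\cL(u_0)>0$. Step~4 and continuity now give $\cL(u_1)>0$.
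\end{proof}

\subsection{Global Structure}\label{sec:main}

The main result follows by combining the preceding propositions.

\begin{thm}\label{thm:main}
Let $\phi$ be admissible. There are thresholds $0=A_2<A_3<\cdots$, tending to infinity, such that the following hold for every $m\ge2$.
\begin{enumerate}
\item For $0<A\le A_m$, there is no $m$-stationary input. For $A>A_m$, there is exactly one, denoted by $P_{m,A}$. Its masses and locations are $C^1$ functions of $A$.
\item $P_{m,A}$ is the CAID if and only if $A\le A_{m+1}$. Consequently,
\begin{equation}
K(A)=m\quad\Longleftrightarrow\quad A_m<A\le A_{m+1}.
\end{equation}
\item For every $A>0$, $I$ has exactly one local maximizer on $\cP_m(A)$ in the weak topology, and this is the global maximizer. It is $P_{m,A}$ if $m\le K(A)$, and it is the CAID otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
We first note a fact that will be used twice. A local maximizer of $I$ on $\cP_m(A)$ is $m$-stationary if it has $m$ atoms. If it has fewer, then another atom may be added, so by claim~3 of Lemma~\ref{lem:KKT} it is the CAID. A global maximizer exists by weak compactness.

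We prove the following statement by induction on $m$:
\begin{quote}
$H(m)$: claim~1 holds for $m$, and $P_{m,A}$ is the CAID for all $A>A_m$ sufficiently close to $A_m$.
\end{quote}
Lemma~\ref{lem:small} gives $H(2)$. Assume $H(2),\dots,H(m)$.

\emph{The next threshold.} The function $\kappa(P_{m,A})$ is nonnegative for $A$ near $A_m$. It is negative for large $A$, because $I(P_{m,A})\le\log m$ while $C(A)\to\infty$. By Proposition~\ref{prop:cross}, it has exactly one zero $A_{m+1}\in(A_m,\infty)$. It is positive before this zero and negative after it. Thus $P_{m,A}$ is the CAID if and only if $A\le A_{m+1}$, and it is critical only at $A_{m+1}$. The same holds for each smaller support size.

\emph{Existence.} For $A>A_{m+1}$, none of $P_{2,A},\dots,P_{m,A}$ is the CAID. Hence the maximizer on $\cP_{m+1}(A)$ has $m+1$ atoms and is $(m+1)$-stationary.

\emph{Uniqueness.} Consider a maximal curve of $(m+1)$-stationary inputs, defined on an interval $(A',A'')$. By Lemma~\ref{lem:small}, $A'>0$. Let the amplitude tend to a finite endpoint of this interval along any sequence, and pass to a weakly convergent subsequence. The first alternative of Proposition~\ref{prop:limit} is impossible, since the curve could then be extended. So the second alternative holds, and the endpoint is an amplitude at which an $m$-stationary input is critical. The only such amplitude is $A_{m+1}$. Therefore $A'=A_{m+1}$ and $A''=\infty$.

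Because the sequence was arbitrary, the second alternative also shows that the curve consists of CAIDs for all $A$ sufficiently close to $A_{m+1}$. The CAID is unique, so any two maximal curves meet and are equal. This proves $H(m+1)$.

Claims~1 and~2 follow. Every $A>0$ lies in $(A_m,A_{m+1}]$ for $m=K(A)$, so $A_m\to\infty$. Finally, consider a local maximizer on $\cP_m(A)$. If $m\le K(A)$, it cannot have fewer than $m$ atoms, so it is $P_{m,A}$. If $m>K(A)$, it cannot be $m$-stationary, so it is the CAID. This proves claim~3.
\end{proof}

The first corollary describes the transitions and gives the symmetry of the optimal constellations.

\begin{cor}\label{cor:geometry}
As $A\downarrow A_{m+1}$, we have $P_{m+1,A}\Rightarrow P_{m,A_{m+1}}$, and the interior atoms of $P_{m+1,A}$ converge to those of $P_{m,A_{m+1}}$ together with one point $t$. Thus, at each transition, either one atom appears with vanishing mass or one interior atom splits into two.

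If $\phi$ is even, then every $P_{m,A}$ is symmetric and $t=0$. In this case an atom appears at the origin when $m$ is even, and the central atom splits when $m$ is odd.
\end{cor}
\begin{proof}
The first part follows from Proposition~\ref{prop:limit} and the proof of Theorem~\ref{thm:main}. If $\phi$ is even, then the reflection of a stationary input is stationary, so uniqueness gives symmetry. The function $R$ is then even, and its only zero must be $t=0$. A symmetric input has an atom at the origin exactly when $m$ is odd.
\end{proof}

The second corollary justifies the practice of adding one point at a time and optimizing locally.

\begin{cor}\label{cor:greedy}
Fix $A>0$ and $2\le m<K(A)$. The set of $x\in[-A,A]$ with $G_{P_{m,A}}(x)>0$ is a nonempty open interval with the atoms removed. Moving a small mass to any such $x$ gives an input $Q_0\in\cP_{m+1}(A)$ with $I(Q_0)>C_m(A)$. Let $Q_n\in\cP_{m+1}(A)$ be any sequence with $I(Q_n)\ge I(Q_0)$ whose weak limit points are all stationary. Then $Q_n\Rightarrow P_{m+1,A}$.
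\end{cor}
\begin{proof}
The first two statements follow from Lemmas~\ref{lem:shape} and~\ref{lem:KKT} and from $I(P_{m,A})=C_m(A)$. Every limit point of $Q_n$ has mutual information above $C_m(A)$, so it has exactly $m+1$ atoms. Being stationary, it equals $P_{m+1,A}$. Compactness of $\cP_{m+1}(A)$ completes the proof.
\end{proof}

On the compact set $\{Q\in\cP_{m+1}(A):I(Q)\ge I(Q_0)\}$, the masses are bounded away from zero and the atoms stay apart, so $I$ is a $C^2$ function of the parameters there. Any ascent method with stationary limit points can thus be used. Starting from the binary input, the procedure passes through the optimal constellation of each size and reaches the CAID after exactly $K(A)-2$ insertions.

\begin{rem}
Consider the noncoherent Rayleigh fading channel $\mathbf Y=\mathbf HX+\mathbf N$ with $n$ receive antennas and $|X|^2\le{\rm snr}$, where $\mathbf H$ and $\mathbf N$ are independent standard complex Gaussian vectors. The statistic $\|\mathbf Y\|^2$ is sufficient, and
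\[
\log\|\mathbf Y\|^2=\log(1+|X|^2)+Z,
\]
where $Z$ is independent of $X$ and log-gamma with $\alpha=n$. After a translation, Theorem~\ref{thm:main} applies with $2A=\log(1+{\rm snr})$. Hence the best distribution of $|X|$ with at most $m$ levels is unique, and the number of levels of the CAID increases one at a time with ${\rm snr}$. In particular, levels never merge as ${\rm snr}$ grows. The numerical evidence of merging discussed in \cite{BD} concerns an additional average-power constraint.
\end{rem}

\begin{rem}
Log-concavity of the noise alone does not imply uniqueness. If $Z$ is uniform on $[-1,1]$ and $A>2$, then every equiprobable input on $\{-A,x,A\}$ with $|x|\le A-2$ attains $C_3(A)=\log3$.
\end{rem}

\section{Conclusion and Outlook}

For Gaussian noise, and for every admissible noise density, the first-order conditions solve the constellation design problem under a peak constraint. The stationary inputs form one curve for each support size. The $(m+1)$-point curve leaves the $m$-point curve at the amplitude where the latter stops achieving capacity, and there are no other bifurcations. The proof rests on two properties of the channel. Total positivity limits the number of zeros of every linear perturbation of the KKT function, and translation invariance supplies a perturbation with which all others can be compared.

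Several questions are not settled here. We do not treat an additional average-power constraint, nor channels without translation invariance, such as the Poisson and binomial channels. Our results give convergence of local methods but no bound on their running time. Finally, Barletta and Dytso \cite{BD} observed numerically that the masses of the Gaussian CAID decrease in the majorization order as $A$ grows. Our argument does not decide this.

\appendix

\section{Proof of Lemma~\ref{lem:examples}}\label{app:examples}

We verify (N1) with $\eta=1$. Let $|s|\le1$.
\begin{itemize}
\item For the Gaussian density, $|\phi(y+\rmi s)|\le\rme^{1/2}\phi(y)$ and $W_\ell(y)=O(1+y^2)$.
\item For the log-gamma density, $|\phi(y+\rmi s)|\le\exp(\alpha y-\rme^y\cos1)/\Gamma(\alpha)$ and $W_\ell(y)=O(1+|y|+\rme^y)$.
\item For the generalized logistic density, $|1+\rme^{y+\rmi s}|\ge(1+\rme^y)\cos(1/2)$ and $W_\ell(y)=O(1+|y|)$.
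\end{itemize}
In each case, $\Phi_\ell W_\ell$ is integrable.

For (N2), recall that a nonzero exponential polynomial $\sum_iq_i(s)\rme^{\gamma_is}$, with distinct real $\gamma_i$ and $\deg q_i<n_i$, has at most $\sum_in_i-1$ real zeros counted with multiplicity \cite[Part~V, Problem~75]{PS}. In the Gaussian case, $\phi^{(k)}(y-x)$ is $\phi(y)\rme^{xy}$ times a polynomial of exact degree $k$ in $y$. In the log-gamma case, with $s=\rme^y$, it is $s^\alpha\exp(-\rme^{-x}s)$ times a polynomial of exact degree $k$ in $s$. This proves (N2) for these two cases.

The generalized logistic density is the density of a difference of independent log-gamma variables, with densities $\phi_\alpha$ and $\phi_\beta$. Thus
\[
\phi(y-x)=\int\phi_\beta(s-y)\phi_\alpha(s-x)\,\rmd s.
\]
A nontrivial combination as in (N2) therefore equals $\int\phi_\beta(s-y)g(s)\,\rmd s$, where $g$ is a nontrivial combination of the same type for $\phi_\alpha$. The function $g$ is bounded and has at most $n-1$ zeros. Lemma~\ref{lem:osc}, applied to $\phi_\beta$, completes the proof.

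\section{Proof of Lemma~\ref{lem:KKT}}\label{app:KKT}

\emph{Claim 1.} Let $P$ be supported in $[-\ell,\ell]$. The value $f_P(y)$ is an average of the values $\phi(y-x)$, and $f_P'(y)/f_P(y)$ is a weighted average of the values $(\log\phi)'(y-x)$, with $x$ in the support of $P$. Hence
\[
f_P\le\Phi_\ell,\qquad|\log f_P|\le W_\ell,\qquad|f_P'|/f_P\le W_\ell.
\]
If $P$ has an atom of mass $p_i$ at $x_i$, then also
\[
\phi(y-x_i)/f_P(y)\le1/p_i,\qquad|\phi'(y-x_i)|/f_P(y)\le W_\ell(y)/p_i.
\]
By Cauchy's estimates, for $z$ in a compact subset of the open strip, each $|\phi^{(k)}(y-z)|$ is at most a constant times $\Phi_\ell(y)$ once $\ell$ is large enough. So the integrands defining $I$, $G_P$, $u_{a,b}$, and $\cE$, and those of the derivatives in claim~1, are locally dominated by multiples of $\Phi_\ell W_\ell$. Weak convergence gives $f_{P_n}\to f_P$ pointwise. Claim~1 follows by dominated convergence.

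\emph{Claim 2.} Write the integral in \eqref{eq:G} as $\int\phi(y)\log f_P(x+y)\,\rmd y$ and differentiate to obtain \eqref{eq:Gprime}. If $(\log\phi)''(y_0)=0$, then $\phi'-(\log\phi)'(y_0)\,\phi$ has a double zero at $y_0$, contrary to (N2). A density on $\bbR$ cannot be log-convex, so $(\log\phi)''<0$ everywhere. If $P\ne\delta_x$ is supported in $(-\infty,x]$, it follows that $f_P'(y)/f_P(y)<(\log\phi)'(y-x)$ for all $y$. Then $G_P'(x)>-\int\phi'=0$. The other case is the same with the inequalities reversed.

\emph{Claim 3.} The function $\epsilon\mapsto I((1-\epsilon)P+\epsilon Q)$ is concave, and its right derivative at zero is $\int G_P\,\rmd Q$. Both assertions follow.

\emph{Claim 4.} A maximizer $P$ exists by weak compactness and claim~1. It is not a point mass, since by claim~2 the KKT function of $\delta_x$ is positive away from $x$. From $G_P\le0$ on $[-A,A]$ and $\int G_P\,\rmd P=0$, we see that $G_P$ vanishes on the support of $P$. As $G_P$ is analytic and nonconstant, the support is finite. Any two maximizers have the same output density, by strict concavity of differential entropy, and so they are equal by (N2). Finally, the uniform input gives $C(A)\ge\log(2A)-h(\phi)$.

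\end{document}
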